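\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\em Proof:} }{\hfill q.e.d.\medskip}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\qz}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Lin}{\mathrm{Lin}}

\begin{document}

\title{\textbf{Classifying linear and fractal diffusion in a family of biased chaotic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a constant bias to the four lifted maps of Knight and Klages and study the diffusion coefficient as a function of the lift parameter. For every bias we find all the parameter intervals on which this function is linear. Outside these windows we prove that its points of differentiability form a set of Hausdorff dimension zero. Windows exist only for rational bias, and for the lifted Bernoulli shift they are plateaus indexed by the Sturmian cycles of the doubling map. We also list all non-ergodic parameters, which shows that the unbiased V and tent maps are always ergodic. Finally we give a necessary and sufficient condition for one branch of a map to dominate the diffusion process.
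\end{abstract}

\section{Introduction}
\label{sec:intro}

Periodically continued interval maps are among the few models of transport in which a diffusion coefficient can be computed from the equations of motion \cite{Klages-07}. Since the work of Klages and Dorfman \cite{KD} it has been known that the outcome can depend very irregularly on a control parameter. Knight and Klages \cite{KK} studied four maps of slope $\pm2$, one of which goes back to \cite{GaK}, and found linear and fractal parameter dependence side by side. They traced the linear regions to non-ergodicity and to a `dominating branch', and explained the fractal regions by a heuristic argument based on Markov partitions. They left open whether two of their maps are ergodic, exactly when a branch can be altered without changing the diffusion coefficient, and what happens under a bias.

Exact expressions for diffusion coefficients can be obtained from generalised Takagi functions \cite{Klages-07,KK}, from twisted eigenstates, which were applied to a different biased map in \cite{GrK}, and from dynamical zeta functions \cite{Cr}. Such expressions do not by themselves decide where the coefficient is smooth. Under uniform mixing assumptions, Keller, Howard and Klages \cite{KHK} bounded its modulus of continuity by a multiple of $\delta\log^2\delta$. For averages of observables of piecewise expanding unimodal maps, smoothness is governed by a transversality coefficient \cite{BS}, and in transversal families the irregularity is described by limit theorems \cite{dLS,LIL}. These theorems concern a single critical orbit. Our maps have two, whose contributions can cancel although both are transversal. One source of cancellation is the merging of the two orbits. This is known as `matching', and it accounts for plateaus of the entropy and the Lyapunov exponent in other families \cite{BORG,BCMP}. The difficulty is to exclude all other cancellations.

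Our main result is a classification which holds for all four maps and every bias. The diffusion coefficient is linear on explicit windows, in which either one critical orbit moves rigidly with the parameter or the two orbits match. Everywhere else it is non-differentiable, apart from a set of Hausdorff dimension zero. Any irrational bias destroys all the windows. At zero bias the theorem proves that the regions described as fractal in \cite{KK} are indeed irregular. We also settle the questions on ergodicity and on dominating branches, and we find windows for which neither of these two mechanisms is responsible.

In section \ref{sec:family} we define the maps, and in section \ref{sec:diff} we derive their diffusion coefficients. Section \ref{sec:tak} treats ergodicity and proves a rigidity property of the Takagi functions, which is our main tool. In section \ref{sec:struc} we state and prove the classification and then turn to dominating branches. We conclude in section \ref{sec:concl}. Two covering estimates are placed in an appendix.

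\section{The family of biased maps}
\label{sec:family}

Let $I_1=[0,\frac12)$, $I_2=[\frac12,1)$, $e_1=1$ and $e_2=-1$. For a lift $h\in\rz$ and a bias $b\in\rz$ put $a_i=b+e_ih$. Let $F$ map $I_i$ affinely, with slope $2\epsilon_i$, onto the interval with end points $a_i$ and $a_i+1$. Extend it by $F(x+n)=F(x)+n$ for $n\in\zz$. The choices
\[
(\epsilon_1,\epsilon_2)=(1,1),\quad(-1,-1),\quad(-1,1),\quad(1,-1)
\]
give the lifted Bernoulli shift $M$, negative Bernoulli shift $W$, V map $V$ and tent map $\Lambda$. These are the maps of \cite{KK} with the constant $b$ added.

Modulo $1$ we obtain a map of the circle, whose points we represent in $[0,1)$,
\begin{equation}
f(x)=2\epsilon_ix+a_i \bmod 1,\qquad x\in I_i .
\end{equation}
Each branch covers the circle once, so Lebesgue measure is invariant. The mean displacement per step is $b$, and the diffusion coefficient is
\begin{equation}
D(h,b)=\lim_{n\to\infty}\frac1{2n}\int_0^1\big(F^n(x)-x-nb\big)^2dx .
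\label{eq:Einstein}
\end{equation}
Conjugation by $x\mapsto-x$ reverses the bias. It preserves the families $M$ and $W$, exchanging the roles of $a_1$ and $a_2$, and it turns $\Lambda$ into $V$. In particular $D_\Lambda(h,b)=D_V(h,-b)$, so we give proofs only for $M$, $W$ and $V$.

We write $C=\{0,\frac12\}$, $L=(0,\frac12)$ and $R=(\frac12,1)$, all understood modulo $1$. The itinerary of $x$ is the sequence of indices $i$ with $f^kx\in I_i$. On $I_i$ let $s(x)=\epsilon_i/2$, $e(x)=e_i$ and $a(x)=a_i$. Define
\[
S_k(x)=\prod_{l<k}s(f^lx),\qquad P(x)=\sum_{k\ge0}S_k(x),\qquad
j(x)=\sum_{k\ge0}S_{k+1}(x)e(f^kx).
\]
Then $0\le P\le2$ and $|j|\le1$.

The critical orbits are $x^i_n=f^n(a_i)$. We abbreviate $S^i_n=S_n(a_i)$, $P_i=P(a_i)$ and $J_i=e_i+j(a_i)$, so that $J_1\ge0\ge J_2$. Modulo $1$,
\begin{equation}
x_n^i=q^i_nh+c^i_nb,\qquad q^i_0=e_i,\qquad q^i_{n+1}=q^i_n/s(x^i_n)+e(x^i_n),
\label{eq:q}
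\end{equation}
where the integers $q^i_n,c^i_n$ depend only on the itinerary. The $q_n^i$ are odd, $|q^i_n|<2^{n+1}$, and
\begin{equation}
S^i_nq^i_n=e_i+\sum_{k<n}S^i_{k+1}e(x^i_k),\qquad J_i=S^i_n\big(q^i_n+j(x^i_n)\big).
\label{eq:J}
\end{equation}
Thus $J_i=\lim S^i_nq^i_n$ is the analogue of the transversality coefficient of \cite{BS}. We call the orbit of $a_i$ \emph{frozen} if $J_i=0$. The definitions give the following.
\begin{itemize}
\item For $M$ we have $P\equiv2$. The frozen itineraries are $222\ldots$ for $a_1$ and $111\ldots$ for $a_2$.
\item For $W$ we have $P\equiv\frac23$. The frozen itineraries are $1212\ldots$ for $a_1$ and $2121\ldots$ for $a_2$.
\item For $V$ we have $j=-P/2$. Only $a_1$ can be frozen, with itinerary $222\ldots$. Moreover $P(x)=0$ exactly for the itinerary $1222\ldots$.
\end{itemize}

\section{Deriving the diffusion coefficient}
\label{sec:diff}

In this section we express $D$ in terms of the two critical orbits. On $[0,1)$ let $v(x)=\lfloor F(x)\rfloor-b$ be the centred integer displacement, and put
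\[
t(x)=\int_0^xv(y)\,dy,\qquad U_i=\sum_{k\ge0}S^i_k\,t(x^i_k),\qquad \Phi(y)=\int_0^y\lfloor u\rfloor\,du .
\]
The function $\Phi$ is affine between consecutive integers, and $\Phi(y+1)=\Phi(y)+y$. Since $t(0)=t(1)=0$, for fixed $b$ we have on each $I_i$
\begin{equation}
t(x)=s(x)\big[\Phi(F(x))-\Phi(a_i)\big]+\text{an affine function of }(x,h).
\label{eq:t}
\end{equation}
The next formula is of the same nature as those in \cite{GrK,Cr}. We derive it with Gordin's martingale decomposition \cite{Go}, whose ingredients are needed later.

\begin{prop}\label{prop:formula}
Suppose that the real numbers $\alpha_1,\alpha_2$ satisfy
\begin{equation}
\alpha_1P_1+\alpha_2P_2=1,\qquad \alpha_1J_1+\alpha_2J_2=0 .
\label{eq:alpha}
\end{equation}
Then the limit (\ref{eq:Einstein}) exists, and
\begin{equation}
D=D_0+\alpha_1U_1+\alpha_2U_2,\qquad D_0=\tfrac12\big[b(1-b)+\Phi(a_1)+\Phi(a_2)\big].
\label{eq:D}
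\end{equation}
\end{prop}

\begin{proof}
Let $\cL$ be the transfer operator of $f$, which averages a function over the two preimages of a point. For a function $\varphi$ on the circle put
\begin{equation}
A\varphi(x)=s(x)\big[\varphi(fx)-\varphi(a(x))\big].
\end{equation}
If $\varphi$ is continuous, then $A\varphi$ is continuous and vanishes on $C$. If $u$ is bounded with mean zero and $\varphi(x)=\int_0^xu$, then $A\varphi(x)=\int_0^xu\circ f$.

For $y\in[0,1)$ let $\chi_y=1_{[0,y)}-y$, and read other subscripts modulo $1$. Then $\int u\chi_y=\varphi(y)$ and $\int u\,\cL\chi_y=A\varphi(y)$. Hence
\begin{equation}
\cL\chi_y=s(y)\big(\chi_{fy}-\chi_{a(y)}\big).
\label{eq:Lchi}
\end{equation}
At the preimage of $y$ in $I_i$ we have $v=e_ih+\chi_{a_i}(y)$ for almost every $y$. Therefore $\cL v=\frac12(\chi_{a_1}+\chi_{a_2})$. Using $\int\chi_a^2=2\Phi(a)-a(a-1)$ we also get $\frac12\int v^2=D_0$.

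Now define the bounded functions
\begin{equation}
g=\sum_{i}\alpha_i\sum_{k\ge0}S^i_k\chi_{x^i_k},\qquad m=v+g-g\circ f .
\label{eq:g}
\end{equation}
Telescoping with (\ref{eq:Lchi}) gives
\[
g-\cL g=\sum_i\alpha_i\Big[P_i\,\frac{\chi_{a_1}+\chi_{a_2}}2+J_i\,\frac{\chi_{a_1}-\chi_{a_2}}2\Big]=\cL v .
\]
So $\cL m=0$, and the functions $m\circ f^k$ are pairwise orthogonal. The difference between $F^n(x)-x-nb$ and $\sum_{k<n}m(f^kx)$ is bounded uniformly in $n$. Consequently
\begin{equation}
D=\tfrac12\int m^2=\tfrac12\int\big[(v+g)^2-g^2\big]=D_0+\int vg .
\label{eq:m}
\end{equation}
Since $\int v\chi_y=t(y)$, this is (\ref{eq:D}).
\end{proof}

Equations (\ref{eq:alpha}) have the unique solution $\alpha_1=-J_2/\Delta$, $\alpha_2=J_1/\Delta$ whenever
\[
\Delta:=J_1P_2-J_2P_1\ne0 .
\]
For $M$ and $W$ we have $\Delta=P_1(J_1-J_2)$, and for $V$ we have $\Delta=P_1+P_2$.

We shall also use the following observation. If $E$ is an invariant set with $\int_Ev\ne0$, then by the Cauchy--Schwarz inequality the integral in (\ref{eq:Einstein}) grows like $n^2$, so that $D=\infty$.

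\section{Analysing the Takagi functions}
\label{sec:tak}

The generalised Takagi function is defined by the recursion relation
\begin{equation}
T=t+AT,
\label{eq:T}
\end{equation}
which for $b=0$ is the one used in \cite{KK}. Formally $T$ is the primitive of $\sum_kv\circ f^k$; see \cite{GS} for the regularity of such primitives. We first solve (\ref{eq:T}) and then ask which pieces of the graph of $T$ can be copies of each other.

\subsection{Existence and ergodicity}

\begin{prop}\label{prop:erg}
The map $f$ is ergodic if and only if $\Delta\neq0$. The non-ergodic parameters are exactly
\[
M:\ 2b\in\zz,\ a_1\in R;\qquad W:\ 2b\in\zz,\ a_1\in L;\qquad V:\ 2h\in\zz,\ a_1\in L .
\]
If $\Delta\ne0$, then $1-A$ is invertible on bounded functions, and the norm of its inverse is at most an absolute constant times $1/\Delta$. The solution $T$ of (\ref{eq:T}) is then continuous on the circle, and
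\begin{equation}
D=D_0+\tfrac12\big[T(a_1)+T(a_2)\big].
\label{eq:DT}
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\varphi=\psi+A\varphi$ with $\varphi,\psi$ bounded, and write $\varphi(a_i)=z+e_i\zeta$. Iteration gives
\begin{equation}
\varphi(x)=\sum_{k\ge0}S_k(x)\psi(f^kx)-z\big(P(x)-1\big)-\zeta j(x),
\label{eq:solve}
\end{equation}
and at $x=a_i$ this reads
\begin{equation}
zP_i+\zeta J_i=\sum_{k\ge0}S^i_k\psi(x^i_k),\qquad i=1,2.
\label{eq:system}
\end{equation}
Conversely, every solution of (\ref{eq:system}) yields a solution $\varphi$ through (\ref{eq:solve}). If $\Delta\ne0$, this proves the invertibility and the bound. For $\psi=t$ it gives $z=\alpha_1U_1+\alpha_2U_2$, which proves (\ref{eq:DT}).

The values of $A\varphi$ on each $I_i$ include $0$ and have at most half the oscillation of $\varphi$. So $A$ does not increase oscillation, and the functions $A^nt$ are uniformly bounded. For $0<\rho<1$ the sum $\sum_n\rho^nA^nt$ is therefore continuous. It is given by (\ref{eq:solve}) and (\ref{eq:system}) with $s$ replaced by $\rho s$. If $\Delta\neq0$ it converges uniformly to $T$ as $\rho\to1$, so $T$ is continuous.

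If $u=u\circ f$ is bounded with mean zero, its primitive satisfies $\varphi=A\varphi$. Hence $\Delta\ne0$ implies ergodicity.

Suppose now that $\Delta=0$. If $a_i\notin I_l$ modulo $1$, then $I_i\cap f^{-1}I_l$ is an interval on which $f$ is affine. So at most one point has a given itinerary all of whose transitions $i\to l$ are of this kind. We apply this to the list in section \ref{sec:family}.
\begin{itemize}
\item For $M$ both orbits are frozen. Then $a_2\in I_1$, and $a_1$ and $f(a_1)$ have itinerary $222\ldots$. So $f(a_1)=a_1$, which means $a_1+a_2\in\zz$.
\item For $W$ both orbits are frozen. Then $a_i\in I_i$, and $f(a_1)=-a_1$ and $a_2$ have itinerary $2121\ldots$. Again $a_1+a_2\in\zz$.
\item For $V$ both $a_i$ have itinerary $1222\ldots$, so $a_1-a_2\in\zz$. Also $f(a_1)=-a_1\in I_2$.
\end{itemize}
In each case $a_1$ and $-a_1$ lie in different halves. Thus $a_1\notin C$, and the parameters are as listed.

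Conversely, for the listed parameters let $\theta\in(0,\frac12)$ be the distance from $a_1$ to $\zz$. Substitution shows that $f$ maps $[\theta,1-\theta]$ into itself, so $f$ is not ergodic.
\end{proof}

For $b=0$ the condition $2h\in\zz$ forces $a_1\in C$. Hence \emph{the unbiased V and tent maps are ergodic for every $h$}.

The non-ergodic parameters are easily dealt with. For $M$ and $W$ we have $J_1=J_2=0$, and Proposition \ref{prop:formula} applies with $\alpha_1=1/P_1$, $\alpha_2=0$. For $V$ the mean of $v$ over $[\theta,1-\theta]$ is $-\theta$, so $D=\infty$.

\subsection{Local symmetries}

We fix $b$ and call $h$ \emph{generic} if it is transcendental over $\qz(b)$. Only countably many $h$ are not generic. For generic $h$ the critical orbits avoid $C$, by (\ref{eq:q}). Throughout this subsection $h$ is generic and $J_1J_2\ne0$. In particular $\Delta\neq0$.

Let $C_n$ be the finite set of points $x$ such that $f^kx\in C$ for some $k\le n$. By (\ref{eq:T}),
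\begin{equation}
T-S_n\,T\circ f^n\ \text{ is affine on every interval that misses }C_n .
\label{eq:self}
\end{equation}

\begin{prop}\label{prop:poly}
There is no interval on which $T$ is a polynomial of degree at most two.
\end{prop}

\begin{proof}
Suppose that $T''=\kappa$ is constant on an open interval. By Poincar\'e recurrence, some point whose orbit misses $C$ returns to this interval. Then (\ref{eq:self}) gives $\kappa=\pm2^n\kappa$ with $n\geq1$, so $\kappa=0$.

The open set on which $T$ is locally affine is thus non-empty. It is invariant up to finitely many points, so by ergodicity it has full measure. Hence $T'=v+T'\circ f$ almost everywhere. With $g$ and $m$ as in (\ref{eq:g}) and $w=T'+g$, we get $m=w-w\circ f$.

We claim that $m=0$. Put $\psi=\sqrt{1+w^2}$. The function $\psi-\psi\circ f$ is bounded by $|m|$. It has integral zero, as one sees by truncating $\psi$ and using dominated convergence. Since $\cL m=0$, the value $w(y)$ is the mean of $w$ over the two preimages of $y$. Strict convexity gives $\cL(\psi-\psi\circ f)(y)\ge0$, with equality only if $m$ vanishes at both preimages. This proves the claim.

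Regard $G(x)=g(x)+x$ as a function on the circle. The equation $m=0$ says that $G(fx)-G(x)=F(x)-x-b$ almost everywhere, and the right hand side is continuous off $C$. Write $g=\sum_y\lambda_y\chi_y$, where $y$ runs over the distinct points of the critical orbits. The weights are absolutely summable, with $\sum\lambda_y=1$. So $G$ is continuous at $0$, and its jumps are the numbers $-\lambda_y$. Putting $\lambda_y=0$ elsewhere, we obtain
\[
|\lambda_{fx}|=|\lambda_x|\qquad(x\notin C).
\]
Let $Y$ be the finite non-empty set on which $|\lambda_y|$ is maximal. Then $f(Y)\subset Y$, and $Y$ contains all preimages of its points that lie outside $C$. Every point has two such preimages, except $a_1$ and $a_2$, which have one. Thus $2\#Y-\#(Y\cap\{a_1,a_2\})\le\#Y$, and so $Y\subset\{a_1,a_2\}$. One critical orbit therefore stays in $\{a_1,a_2\}$. As $h$ is generic, this forces $q^i_n=\pm1$ for all $n$, and hence $J_i=0$. This is a contradiction.
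\end{proof}

Let $\ell(x)=rx+d$, $r\neq0$, map an open interval $X\subset(0,1)$ into $(0,1)$. We call $\ell$ a \emph{symmetry} on $X$ if $T\circ\ell-rT$ is affine on $X$. If $X$ misses $C_n$ and $\ell X$ misses $C_{n'}$, then (\ref{eq:self}) shows that
\[
f^{n'}\circ\ell\circ(f^n|_X)^{-1}
\]
is a symmetry on $f^nX$. We call it a push-forward of $\ell$. The push-forwards of the identity are obvious symmetries. The next proposition says that no other slopes occur.

\begin{prop}\label{prop:rigid}
If a symmetry has slope $r$, then $|r|=2^k$ for some $k\in\zz$. For $M$ we have $r=2^k$, and for $W$ we have $r=(-2)^k$.
\end{prop}

\begin{proof}
Let $\ell(x)=rx+d$ be a symmetry on $X$.

\emph{Step 1: for each $\eta>0$, only finitely many affine maps of slope $\pm r$ are symmetries on some interval of length at least $\eta$.} Otherwise there is a sequence of them with a common slope, a common interval, and distinct convergent intercepts. Subtracting consecutive relations, we find $\delta_n\to0$, $\delta_n\neq0$, such that $T(y+\delta_n)-T(y)$ is affine on a fixed interval. Dividing by $\delta_n$ and passing to the limit gives $T'''=0$ there in the sense of distributions. This contradicts Proposition \ref{prop:poly}.

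\emph{Step 2: short symmetries grow.} Choose $\eta$ so that an interval of length $\max(1,|r|)\eta$ contains at most one point of $C_2$. Suppose that $\ell'$ is a symmetry of slope $\pm r$ on an interval shorter than $\eta$. This interval is cut by $C_2\cup\ell'^{-1}C_2$ into at most three pieces. Pushing the longest piece forward with $n=n'=2$ gives a symmetry of slope $\pm r$ on an interval that is longer by a factor of at least $\frac43$.

Hence every subinterval of $X$ contains an interval with a push-forward, with $n=n'$, of length at least $\eta$. We apply this repeatedly to shrinking nested intervals and use Step 1. We obtain a dense set of $x\in X$ with two properties. The orbits of $x$ and $\ell x$ miss $C$, and the push-forward $\ell_n$ of $\ell$ near $x$ with $n'=n$ lies in a fixed finite set for infinitely many $n$.

\emph{Step 3: differentiating with respect to $h$ algebraically.} Since $h$ is transcendental over $\qz(b)$, the field $\qz(b,h)$ has a derivation $\partial$ with $\partial b=0$ and $\partial h=1$. In characteristic zero, derivations extend to finitely generated field extensions \cite[Ch.~VIII]{Lang}. We extend $\partial$ to the subfield $\qz(b,h,r,d)$ of $\rz$.

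Put $\beta_n(x)=S_n(x)f^n(x)-x$. Then
\[
\beta_n(x)=\sum_{k<n}S_{k+1}(x)\big(a(f^kx)+\text{an integer}\big).
\]
So $\beta_n(x)$ lies in our field, $\beta_n(x)\to-x$, and $\partial\beta_n(x)\to j(x)$. For $x$ as in Step 2, the intercept $d_n$ of $\ell_n$ satisfies
\[
S_n(\ell x)\,d_n=d+\beta_n(\ell x)-r\beta_n(x).
\]
Apply $\partial$ and let $n\to\infty$ along a sequence on which $d_n$ is constant. The left hand side tends to zero, so
\begin{equation}
j(\ell x)-r\,j(x)=-\partial d-x\,\partial r
\label{eq:jrel}
\end{equation}
on a dense subset of $X$.

\emph{Step 4: comparing jumps.} The function $j$ is a uniform limit of step functions, so it has jumps $[j](x)=j(x^+)-j(x^-)$. The right hand side of (\ref{eq:jrel}) is continuous in $x$, and therefore
\begin{equation}
[j](\ell x)=|r|\,[j](x)\qquad\text{for all }x\in X .
\label{eq:jump}
\end{equation}
At points whose orbit misses $C$, such as $a_1$ and $a_2$, the function $j$ is continuous. From $j=s\cdot(e+j\circ f)$ we get $[j](x)=\frac12[j](fx)$ for $x\notin C$, and
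\[
[j](0)=-[j](\tfrac12)=\tfrac12(\epsilon_1J_1-\epsilon_2J_2).
\]
This number is not zero: it equals $\pm\frac12(J_1-J_2)$ for $M$ and $W$, and $\Delta/4$ for $V$.

Say that $x$ has \emph{level} $n$ and \emph{target} $c$ if $f^nx=c\in C$. Both are unique, because the critical orbits avoid $C$. Such points are dense, because $f$ is expanding. They are exactly the discontinuities of $j$. The size of the jump determines the level, and its sign determines the target. By (\ref{eq:jump}) there is an integer $k$ with $|r|=2^k$, such that $x\in X$ has level $n$ and target $c$ if and only if $\ell x$ has level $n-k$ and target $c$.

\emph{Step 5: the sign for $M$ and $W$.} Here $f$ has constant slope $2\epsilon$. Suppose that $r=-(2\epsilon)^k$. Take a point of $X$ of some level $n$, and push $\ell$ forward on one side of it with $n'=n-k$. The result has slope $-1$ and fixes the target modulo $1$, so it is the reflection $x\mapsto1-x$.

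Consider the open intervals that lie in $L$ or $R$, have an end point in $C$, and on which the reflection is a symmetry. We have just shown that such intervals exist. Choose one, $X_0$, whose length exceeds half the supremum of their lengths. Let $n\ge1$ be the least level of a point of $X_0$.

Suppose that $n\ge2$. Then $f(X_0)$ misses $C$, so $2|X_0|\le\frac12$. The points of level $n$ cut $X_0$ into two or three pieces. By Step 4 the reflection can be pushed forward by $f^n$ on each piece, and the result is again the reflection. If there are two pieces, one of the images has length at least $2^{n-1}|X_0|$. If there are three, the middle image has length $\frac12$. In both cases we get an interval of length at least $2|X_0|$, contrary to the choice of $X_0$.

So $n=1$, and $f(x)=f(1-x)\in C$ for some $x\in X_0$. Since $f(x)+f(1-x)=2b$ modulo $1$, we have $2b\in\zz$. The identity $F(1-x)=1+2b-F(x)$, valid off $C$, now shows that $t(1-x)=t(x)$ and that $A$ commutes with the reflection. By uniqueness $T(1-x)=T(x)$. But $T(1-x)+T(x)$ is affine on $X_0$, which contradicts Proposition \ref{prop:poly}.
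\end{proof}

\section{The structure of the diffusion coefficients}
\label{sec:struc}

We now describe the linear windows. They involve the two integer sequences
\[
\mu_k=2^{k+1}-1=1,3,7,15,\ldots,\qquad \nu_k=\tfrac13\big(2^{k+1}+(-1)^k\big)=1,1,3,5,11,\ldots
\]
As long as the earlier points of the orbit of $a_1$ follow the frozen itinerary, induction gives, modulo $1$,
\begin{equation}
x^1_k=h+\mu_kb\quad\text{for $M$ and $V$},\qquad x^1_k=(-1)^k(h+\nu_kb)\quad\text{for }W .
\label{eq:frozen}
\end{equation}
So this orbit is frozen on the open sets
\begin{align*}
\Omega_+(b)&=\operatorname{int}\{h:\ h+\mu_kb\in R\text{ for all }k\ge0\}&&\text{for $M$ and $V$},\\
\Omega_-(b)&=\operatorname{int}\{h:\ h+\nu_kb\in L\text{ for all }k\ge0\}&&\text{for }W .
\end{align*}

The other possibility is that the orbit of $a_1$ lands on $a_2$. We define the \emph{matching word} of length $n$ to be $2\ldots21$ for $V$, with $n\geq1$, and $1212\ldots1$ for $W$, with $n$ odd. If the itinerary of $a_1$ begins with this word, then $q^1_n=-1$ and, modulo $1$,
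\begin{equation}
x^1_n-a_2=\delta_n,\qquad \delta_n=-2\mu_{n-1}b\ \text{ for }V,\qquad\delta_n=-(\nu_n+1)b\ \text{ for }W .
\label{eq:delta}
\end{equation}
The offset $\delta_n$ does not depend on $h$. The two orbits therefore match on the open sets
\begin{align*}
\Gamma_V(b)&=\bigcup_{n\ge1,\ 2\mu_{n-1}b\in\zz}\{h:\ h+\mu_kb\in R\text{ for }k<n-1,\ \ h+\mu_{n-1}b\in L\},\\
\Gamma_W(b)&=\bigcup_{n\text{ odd},\ (\nu_n+1)b\in\zz}\{h:\ h+\nu_kb\in L\text{ for }k<n\}.
\end{align*}
Taking the conjugacy $x\mapsto-x$ into account, we put
\begin{align*}
\Lin_M(b)&=\Omega_+(b)\cup\Omega_+(-b),\\
\Lin_W(b)&=\Omega_-(b)\cup\Omega_-(-b)\cup\Gamma_W(b)\cup\Gamma_W(-b),\\
\Lin_V(b)&=\Lin_\Lambda(-b)=\Omega_+(b)\cup\Gamma_V(b).
\end{align*}

\begin{theorem}\label{thm}
Let $F$ be any of the four maps. Fix $b\in\rz$ and regard $D$ as a function of $h$.
\begin{enumerate}
\item[(a)] The set of $h\notin\Lin_F(b)$ at which $D$ has a finite derivative has Hausdorff dimension zero.
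\item[(b)] $D$ is affine on each component of $\Lin_F(b)$. For $M$ and $V$ it is constant on each component of $\Omega_+(b)$.
\item[(c)] If $b$ is irrational, $\Lin_F(b)$ is empty. The set $\Omega_+(b)$ is non-empty if and only if $2b \bmod 1$ lies on a cycle of the doubling map that is contained in a semicircle. If this cycle has period $p$, then $\Omega_+(b)$ is, modulo $1$, a single interval of length $1/(2^{p+1}-2)$.
\end{enumerate}
\end{theorem}

By Lebesgue's differentiation theorem, $D$ is neither monotone nor of bounded variation on any interval disjoint from $\Lin_F(b)$. For $b=0$ we find $\Lin_M=R$, $\Lin_W=L$ and $\Lin_V=\Lin_\Lambda=L\cup R$, which are the linear regions of \cite{KK}.

\subsection{The fractal regions}

We first show that a derivative of $D$ produces a symmetry of $T$. The parameters for which some $x^i_k$ with $k\le n$ lies in $C$ form a discrete set. For generic $h$, let $Z_n(h)$ be the complementary open interval that contains $h$. On it the points $x_k^i$, $k\le n$, stay in fixed halves and are affine functions of the parameter.

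\begin{prop}\label{prop:blow}
Let $h_0$ be generic, with $J_1J_2\ne0$ and $\limsup_n2^n|Z_n(h_0)|>0$. If $D$ is differentiable at $h_0$, then the Takagi function at $h_0$ has a symmetry of slope $\pm J_2/J_1$. For $M$ and $W$ the sign is $+$.
\end{prop}

\begin{proof}
We indicate the parameter by a subscript. By (\ref{eq:q}) and (\ref{eq:J}), the interval $Z_n=Z_n(h_0)$ has length $O(2^{-n})$. On it $\Delta_h=\Delta_{h_0}+O(2^{-n})$. We have
\[
(1-A_h)(T_h-T_{h_0})=t_h-t_{h_0}+(A_h-A_{h_0})T_{h_0},
\]
so Proposition \ref{prop:erg} shows that $T_h\to T_{h_0}$ uniformly as $h\to h_0$.

Write $T_h(a_i)=z+e_i\zeta$ and iterate (\ref{eq:T}) $n$ times. This gives
\[
z\sum_{k\le n}S^i_k+\zeta\,S^i_nq^i_n=\sum_{k<n}S^i_k\,t_h(x^i_k)+S^i_n\,T_h(x^i_n),\qquad i=1,2 .
\]
On $Z_n$ the coefficients on the left are constant, and they tend to $P_i$ and $J_i$ as $n\to\infty$. By (\ref{eq:t}), both $D_0$ and the sum on the right are affine on $Z_n$. Solving for $z=D-D_0$, we find for large $n$
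\begin{equation}
D(h)=\text{an affine function}+\sum_i\alpha_{i,n}\,S^i_n\,T_h\big(x^i_n(h)\big),\qquad h\in Z_n,
\label{eq:renorm}
\end{equation}
with constants $\alpha_{i,n}\to\alpha_i$.

Pass to a subsequence along which the intervals $2^n(Z_n-h_0)$ contain a fixed open interval $Y$, the signs $\sigma_i=2^nS^i_n$ are constant, and $x^i_n(h_0)\to\xi_i$. For $u\in Y$ we then have $x^i_n(h_0+2^{-n}u)\to\xi_i+\sigma_iJ_iu$. Also
\[
2^n\big[D(h_0+2^{-n}u)-D(h_0)\big]\to D'(h_0)\,u .
\]
By (\ref{eq:renorm}), $\sum_i\alpha_i\sigma_iT_{h_0}(\xi_i+\sigma_iJ_iu)$ is a pointwise limit of affine functions on $Y$, so it is affine. Since $\alpha_1J_1=-\alpha_2J_2\ne0$, the function
\[
\frac{T_{h_0}(\xi_1+\sigma_1J_1u)}{\sigma_1J_1}-\frac{T_{h_0}(\xi_2+\sigma_2J_2u)}{\sigma_2J_2}
\]
is affine on $Y$. This is a symmetry of slope $\sigma_1\sigma_2J_2/J_1$. For $M$ and $W$ we have $\sigma_1=\sigma_2$.
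\end{proof}

The exceptional parameters are controlled by the following proposition, which is proved in the appendix.

\begin{prop}\label{prop:dim}
The following sets have Hausdorff dimension zero:
\begin{enumerate}
\item[(i)] the set of generic $h$ with $2^n|Z_n(h)|\to0$;
\item[(ii)] the set of $h$ for which $a_1$ has a prescribed itinerary with $J_1\ne0$.
\end{enumerate}
\end{prop}

\noindent\emph{Proof of Theorem \ref{thm}(a):}
We discard the non-generic parameters and the set (i). By (\ref{eq:frozen}), a generic parameter with a frozen orbit lies in an intersection of open semicircles whose interior belongs to $\Lin_F(b)$. Such an intersection has at most two boundary points modulo $1$, so we may also discard the parameters outside $\Lin_F(b)$ with $J_1J_2=0$.

Let $D$ be differentiable at one of the remaining $h\notin\Lin_F(b)$, and apply Propositions \ref{prop:blow} and \ref{prop:rigid}. For $M$ we obtain a contradiction, since $J_2/J_1<0$. For $W$ we obtain $J_2/J_1=(-2)^n$ with $n$ odd, and after reversing the bias if necessary we may assume that $n\ge1$. For $V$ we have $|J_2/J_1|=(2+P_2)/(2-P_1)>1$. So for both $W$ and $V$
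\begin{equation}
J_1=-2^{-n}J_2,\qquad n\ge1 .
\label{eq:ratio}
\end{equation}
We show that this leaves only countably many itineraries for $a_1$. Part (ii) of Proposition \ref{prop:dim} then completes the proof.

Let $\omega^i_k$ be the sign of $S^i_{k+1}e(x^i_k)$. For $W$ it equals $(-1)^{k+1}e(x^i_k)$, and for $V$ it is the sign of $-S^i_k$. In both cases the sequence $\omega^i$ determines the itinerary. The numbers $J_1/2$ and $-J_2/2$ have binary digits $(1+\omega^1_k)/2$ and $(1-\omega^2_k)/2$ respectively. Dyadic rational values of $J_1$ account for countably many itineraries. For all other values the digits are unique, and (\ref{eq:ratio}) gives
\[
\omega^1_k=-1\quad(k<n),\qquad\omega^1_{n+k}=-\omega^2_k\quad(k\ge0).
\]
This says that the itinerary of $a_1$ is the matching word of length $n$ followed by the itinerary of $a_2$. As $h\notin\Lin_F(b)$, the offset $\delta_n$ in (\ref{eq:delta}) is not an integer.

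Let $K_k$ be the closed interval between $x^1_{n+k}$ and $x^2_k$. It lies in $L$ or in $R$. Its length is the distance from $2^k\delta_n$ to $\zz$, which does not depend on $h$. This length is positive, because each branch is injective. Call $k$ a \emph{turn} if $|K_k|\ge\frac14$.

If $k$ is not a turn, then $K_{k+1}=f(K_k)$ is twice as long as $K_k$, so turns exist. If $k$ is a turn, then $f(K_k)$ is the longer of the two arcs that join the end points of $K_{k+1}$. This arc omits $a(x^2_k)$, and hence $a(x^2_k)\in K_{k+1}$.

Now let $l$ be later than the first turn, let $k$ be the last turn before $l$, and let $x^2_k\in I_i$. Then $K_l$ contains $x^i_{l-k-1}$, so $x^2_l$ and $x^i_{l-k-1}$ have the same symbol. The latter symbol either belongs to the matching word or is a symbol of $a_2$ with index less than $l$. By induction, the symbols of $a_2$ up to the first turn determine both itineraries. So only finitely many itineraries occur for each $n$. \hfill q.e.d.

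\subsection{The linear regions}

\noindent\emph{Proof of Theorem \ref{thm}(b):}
By symmetry it suffices to treat $\Omega_\pm(b)$, $\Gamma_V(b)$ and $\Gamma_W(b)$. We drop the superscript $1$. In a matching window $x_n=a_2$ and $q_n=-1$, so $J_1=S_nJ_2$ by (\ref{eq:J}). Hence (\ref{eq:alpha}) is solved by $\alpha_1=1/\sum_{k<n}S_k$ and $\alpha_2=-S_n\alpha_1$. The orbit of $a_2$ cancels in (\ref{eq:g}) and (\ref{eq:D}), leaving
\begin{equation}
g=\alpha_1\sum_{k<n}S_k\chi_{x_k},\qquad D=D_0+\alpha_1\sum_{k<n}S_k\,t(x_k).
\label{eq:window}
\end{equation}
In a frozen window the same formulae hold with $n=\infty$ and $S_n=0$.

Throughout the window, the points $x_k$ with $k<n$ avoid $C$ and move affinely. By (\ref{eq:t}), $D$ is an affine function plus $\Phi(a_2)$ times
\[
\tfrac12+\alpha_1S_n-\alpha_1\sum_{k<n}S_{k+1}\frac{1-e(x_k)}2 .
\]
By (\ref{eq:J}) the last sum equals $1/(2\alpha_1)+S_n$. The coefficient of $\Phi(a_2)$ therefore vanishes, and $D$ is affine.

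On $\Omega_+(b)$ we have $g=\sum_k2^{-k-1}\chi_{x_k}$ with all $x_k\in R$. So for $x\in I_1$
\[
m(x)=1-b+\sum_{k\ge0}2^{-k-1}\lfloor F(x)-x_k\rfloor .
\]
Since $\cL m=0$, the two halves contribute equally to $\int m^2$, and (\ref{eq:m}) becomes
\begin{equation}
D=\frac12\int_0^1\Big(1-b+\sum_{k\ge0}2^{-k-1}\lfloor u+a_1-x_k\rfloor\Big)^2du .
\label{eq:plateau}
\end{equation}
By (\ref{eq:frozen}) the differences $a_1-x_k$ are constant in the window, and so is $D$. \hfill q.e.d.

\medskip
\noindent\emph{Proof of Theorem \ref{thm}(c):}
Matching windows require rational $b$ by their definition. If $\Omega_+(b)$ or $\Omega_-(b)$ is non-empty, then the sequence $\mu_kb$, respectively $\nu_kb$, lies in a closed arc shorter than $\frac12$. Each term arises from the previous one by a map $y\mapsto2y\pm b$, which is injective on this arc. Let $Y$ be the closure of the set of terms with even index. It is mapped injectively into itself by $\psi(y)=4y+3b$, respectively $\psi(y)=4y-b$.

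A standard argument shows that $Y$ is finite. By compactness there is $\eta>0$ such that, whenever two points of $Y$ have images less than $\eta$ apart, their distance is a quarter of that of their images. Suppose we could choose a finite set of more than $1/\eta$ points in $Y$. For every $n$, two of their images under $\psi^n$ would be less than $\eta$ apart, so two of the points would be less than $4^{-n}\eta$ apart. This is impossible. Thus $Y$ is finite and $b$ is rational.

Since $\mu_kb=2^k(2b)-b$, the set $\Omega_+(b)$ is non-empty exactly when the doubling orbit of $2b$ lies in an arc shorter than $\frac12$. Such an orbit is finite and doubling is injective on it, so it is a cycle. Conversely, a cycle in a semicircle lies in a shorter arc, because it cannot contain two antipodal points.

Doubling maps the $p-1$ gaps of the cycle inside this arc to distinct gaps of twice the length. The $p$ gaps therefore form a single chain, with lengths $2^k/(2^p-1)$ for $0\le k<p$. The admissible $h$ form an interval whose length is that of the longest gap minus $\frac12$, which is $1/(2^{p+1}-2)$. \hfill q.e.d.

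\medskip
The cycles in (c) are called Sturmian. Bullett and Sentenac \cite{BuS} showed that there is exactly one for each rational rotation number, so plateaus of every period occur. For example, $b=\frac13$ corresponds to the cycle $\{\frac13,\frac23\}$, and (\ref{eq:plateau}) gives
\[
D_M(h,\tfrac13)=D_V(h,\tfrac13)=\tfrac12\Big[\tfrac23\big(\tfrac23\big)^2+\tfrac13\Big]=\tfrac{17}{54},\qquad\tfrac12<h<\tfrac23 .
\]
Both maps are ergodic here. For $b=\frac16$ the V map has a matching window with $n=2$. In it $D_0=\frac h2-\frac1{72}$, $t(x_0)=\frac16(\frac56-h)$ and $t(x_1)=\frac56(h-\frac12)$, so (\ref{eq:window}) gives
\begin{equation}
D_V(h,\tfrac16)=\tfrac23h-\tfrac{13}{216},\qquad\tfrac12<h<\tfrac56 .
\label{eq:example}
\end{equation}

\subsection{Stability of $D$ under changes of one branch}

In \cite{KK} it is shown by examples that, in the linear regions, one branch can be reversed or cut up without any effect on $D$. We consider all changes of this kind. Let $\pi$ be a measurable, measure preserving map of $I_i$ to itself, extended by the identity on the other half. We call the lift of $F\circ\pi$ a \emph{rearrangement of branch $i$}.

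\begin{prop}\label{prop:dom}
For any of the four maps and any $h$, $b$ and $i$, the following are equivalent.
\begin{enumerate}
\item[(i)] All rearrangements of branch $i$ have the same finite diffusion coefficient.
\item[(ii)] No rearrangement of branch $i$ has $D=\infty$.
\item[(iii)] The equation $g-\cL g=\cL v$ has a bounded solution that is constant almost everywhere on $I_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Assume (iii) and put $m=v+g-g\circ f$, so that $\cL m=0$. As $g\circ\pi=g$, we have
\[
m\circ\pi=v\circ\pi+g-g\circ(f\circ\pi).
\]
This function is orthogonal to every function of the form $u\circ f\circ\pi$. As in (\ref{eq:m}), the rearranged map has diffusion coefficient $\frac12\int(m\circ\pi)^2=\frac12\int m^2$. This proves (i).

Assume that (iii) fails. Let $I_l$ be the other half and put $\cL_lu=\cL(1_{I_l}u)$. This operator has norm $\frac12$ on bounded functions, so $g_*=\sum_{n\ge0}\cL_l^n\cL v$ is bounded. If $g_*$ vanished on $I_i$, it would be a solution as in (iii). Hence there is a set $E_0\subset I_i$ with $\int_{E_0}g_*\ne0$. Let $E$ consist of the points whose first visit to $I_i$, at a time $n\geq0$, lies in $E_0$. Summing over this time gives
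\[
\int_{f^{-1}E}v=\int_E\cL v=\int_{E_0}g_*\ne0 .
\]
The sets $E$ and $f^{-1}E$ have equal measure and coincide in $I_l$. So there is a measure preserving bijection $\pi$ of $I_i$ with $\pi(E)=f^{-1}E$, up to null sets. Then $E$ is invariant under $f\circ\pi$ and $\int_Ev\circ\pi\ne0$. This rearrangement has $D=\infty$, so (ii) fails.
\end{proof}

When $f$ is ergodic, the bounded solution in (iii) is unique up to a constant, so the condition can be read off from (\ref{eq:g}). By (\ref{eq:window}), the left branch of $M$ or $V$ can be rearranged freely on every plateau $\Omega_+(b)$. So can the right branch of $W$ or $V$ when $b=0$ and $h\in L$. This includes all the examples of \cite{KK}. In the window (\ref{eq:example}), on the other hand, $g$ has one jump in $L$ and one in $R$. There the diffusion coefficient is linear although the map is ergodic and neither branch dominates.

\section{Conclusion}
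\label{sec:concl}

We have classified the linear and fractal regions of the diffusion coefficient for four families of maps with an arbitrary bias. Linearity has exactly two causes, a frozen critical orbit and the matching of the two critical orbits. Both require a rational bias. Any other cancellation would give the Takagi function a local symmetry, and the rigidity of these symmetries confines the remaining points of differentiability to a set of dimension zero. We have also found all non-ergodic parameters and an exact criterion for a dominating branch.

We have not decided whether the exceptional set in Theorem \ref{thm}(a) can be non-empty, and we have not treated variation of the bias at fixed $h$. It would also be interesting to consider maps with more branches, for which the argument of Proposition \ref{prop:blow} would lead to relations between three or more pieces of the Takagi function.

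\appendix

\section{The size of the exceptional sets}

Here we prove Proposition \ref{prop:dim}. We fix an integer $N\ge2$ and restrict $h$ to a bounded interval.

\medskip
(i) If $x^i_{n+l}(h)\in C$ for some $1\le l\le N$, then $x^i_n(h)=\lambda(h)$ for one of finitely many affine functions
\[
\lambda(h)=2^{-l}\big(\tfrac12k_0+k_1h+k_2b\big),\qquad k_0,k_1,k_2\in\zz,\quad|k_1|,|k_2|<2^l .
\]
This finite family does not depend on $n$, and its distinct members take distinct values at a generic parameter. The generic parameters are therefore covered by countably many intervals $H$, on each of which the ranges $\lambda(H)$ are separated by some $\gamma>0$.

Suppose that $|Z_n|<\gamma2^{-n-1}$. Then $x^i_n(Z_n)$ is shorter than $\gamma$ and meets at most one of these ranges. The slope of $x^i_n$ has modulus at least $1$, and that of $\lambda$ has modulus less than $1$, so the two functions agree at most once. Hence $Z_n\cap H$ meets at most three intervals $Z_{n+N}$.

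It follows that the generic $h\in H$ with $|Z_n(h)|<\gamma2^{-n-1}$ for all $n\ge n_0$ are covered, for every $k$, by $O(3^k)$ intervals of length $O(2^{-kN})$. Taking the countable union over $H$ and $n_0$, the set (i) has dimension at most $\log3/(N\log2)$. As $N$ is arbitrary, its dimension is zero.

\medskip
(ii) Let $B_0,\ldots,B_{N-1}$ be arcs of length $\frac12+2^{-N}$. We first cover the set
\[
\Xi=\{\xi\in\rz/\zz:\ 2^l\xi\in B_l\text{ for }0\le l<N\}.
\]
Take $k$ disjoint arcs of total length $\tau$. Their preimage under doubling meets a half-open semicircle in at most $k+1$ arcs of total length $\tau/2$. Its intersection with $B_l$ is thus covered by at most $k+2$ disjoint arcs of total length at most $\tau/2+2^{-N}$. We start from the whole circle and do this $N$ times. This covers $\Xi$ by at most $2N+1$ arcs of total length at most $3\cdot2^{-N}$, and hence by $2N+4$ arcs of length $2^{-N}$.

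Now prescribe the itinerary of $a_1$ and put $Q_n=|q^1_n|$. By (\ref{eq:q}), for each $n$ the point $Q_nh$ must lie in a prescribed semicircle. By (\ref{eq:J}) we have $|Q_n-2^nJ_1|\le1$, so $Q_n\to\infty$ and $|Q_{n+l}-2^lQ_n|\le1+2^l$.

Let $n$ be large and let $h$ range over an interval of length $1/Q_n$. For $l<N$ the quantity $(Q_{n+l}-2^lQ_n)h$ varies by at most $2^{-N}$. For admissible $h$, the point $\xi=Q_nh$ therefore lies in a set $\Xi$ as above. So the admissible $h$ in our interval are covered by $4N+8$ intervals of length $2^{-N}/Q_n\le2/Q_{n+N}$, and hence by $8N+16$ intervals of length $1/Q_{n+N}$. Iterating, the set (ii) has dimension at most $\log(8N+16)/(N\log2)$. This tends to zero as $N\to\infty$. \hfill q.e.d.

\end{document}
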